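\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\newtheorem*{rem}{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\Dc}{\overline{\mathbb D}}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}

\title{Rational Functions as Convex Combinations\\ of Finite Blaschke Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Fisher, the convex combinations of finite Blaschke products are dense in the unit ball of the disc algebra. We settle the question of whether every rational function $f$ in this ball is \emph{equal} to such a combination. The answer is yes whenever $1-|f|^2$ has no zero of multiplicity greater than two on the unit circle. In general it is no, already for a quadratic polynomial. For polynomials other than monomials, our sufficient condition is also necessary, so that the polynomials in the convex hull are completely determined. We also determine the largest subset of the convex hull that is invariant under the automorphisms of the disc. The proofs use a positive pole-cancellation procedure, a factorization into functions close to~$1$, and a classical averaging formula for inner functions.

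\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 30J10; 30C10; 46J15
\end{abstract}

\section{Introduction}

A finite Blaschke product is a function of the form
\begin{gather}\label{blaschke}
B(z)=\gamma\prod_{k=1}^n\frac{z-a_k}{1-\overline{a_k}z},\qquad |\gamma|=1,\quad |a_k|<1,\quad n\ge0 .
\end{gather}
Fisher \cite{Fisher1968} proved in 1968 that the convex hull $\cK$ of these functions is uniformly dense in the unit ball of the disc algebra. This paper is about the set $\cK$ itself, with no closure taken.

Every element of $\cK$ is rational, and is bounded by $1$ in the unit disc. The question of the converse goes back, to our knowledge, to Fisher's note.
\begin{quote}
\emph{Is every rational function that is bounded by $1$ in the unit disc a convex combination of finitely many finite Blaschke products?}
\end{quote}

A small example shows what is involved. For $0\le t\le1$, let
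\begin{gather}\label{pt}
p_t(z)=\frac{1+z}{2}-\frac t8(1-z)^2 .
\end{gather}
On the unit circle we have
\begin{gather}\label{pt-mod}
1-|p_t(z)|^2=\frac{1-t}{4}\,|1-z|^2+\frac{t(4-t)}{64}\,|1-z|^4,
\end{gather}
so each $p_t$ has maximum modulus $1$. The polynomial $p_0$ is the average of $1$ and $z$. For $t>0$, the absolute values of the coefficients of $p_t$ add up to more than $1$, and monomials no longer suffice. A representation of $p_t$ must then use Blaschke products with finite poles, and all these poles must cancel. Moreover, since $p_t(1)=1$, every Blaschke product that occurs must take the value $1$ at $z=1$. In particular, one cannot cancel the poles of $B$ by using $-B$. We shall see that $p_t\in\cK$ for all $t<1$, whereas
\begin{gather}\label{counter}
p_1(z)=\frac{3+6z-z^2}{8}\notin\cK .
\end{gather}

Fisher's theorem has been extended in several directions. Rudin \cite{Rudin1969} proved a version for compact abelian groups (see also \cite{Fisher1969}). Marshall \cite{Marshall1976} showed that the unit ball of $H^\infty$ is the closed convex hull of all Blaschke products. Alpay, Bhattacharyya, Jindal and Kumar \cite{ABJK} treated matrix-valued functions. Expositions can be found in \cite{GMR,MR}. These are theorems about closed convex hulls. As for exact representations, the standard proof of Fisher's theorem shows that $B(rz)\in\cK$ for every finite Blaschke product $B$ and $0\le r<1$; see \cite[Section~5]{GMR}. We know of no earlier answer to the question above.

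Let $f$ be rational, bounded by $1$ in the disc, and not itself a finite Blaschke product. Then $1-|f|^2$ has finitely many zeros on the unit circle, possibly none, and each has even multiplicity. We prove the following three statements.
\begin{enumerate}\itemsep=0pt
\item If all these zeros are double, then $f\in\cK$ (Theorem~\ref{thm:main}).
\item If $f$ is a polynomial, then $f\in\cK$ if and only if all these zeros are double (Corollary~\ref{cor:poly}). In view of \eqref{pt-mod}, this gives \eqref{counter}, and answers the question in the negative.
\item We have $\varphi\circ f\in\cK$ for every automorphism $\varphi$ of the disc if and only if all these zeros are double (Corollary~\ref{cor:mobius}).
\end{enumerate}
When $f$ has several distinct poles and a zero of higher multiplicity occurs, $f$ may or may not belong to $\cK$. For such functions we obtain a necessary condition, but not a complete criterion.

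Most of the work goes into the first statement. We begin (in Section~\ref{sec:one}) with zero-free functions that have modulus $1$ at a single point. The proof (in Section~\ref{sec:proof-one}) rests on the fact that the cone generated by the Blaschke products with $B(1)=1$ has an order unit, which can absorb any admissible error that is small on a slightly larger disc. The use of an order unit to turn an approximate positive representation into an exact one is a familiar idea in real algebra; see Krivine \cite{Krivine} and Handelman \cite{Handelman}. In Section~\ref{sec:several} we pass to the general case, with the help of the averaging formula for inner functions used by Bernard, Garnett and Marshall \cite{BGM}. In Section~\ref{sec:sharp} we find the obstruction created by a zero of higher multiplicity, and deduce the second and third statements.

\section{A decomposition theorem for one contact point}\label{sec:one}

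We first fix the notation. The open unit disc and the unit circle are denoted by $\D$ and $\T$. Let $\cR$ be the algebra of rational functions with no poles in $\Dc$. Poles are counted on the Riemann sphere, so a polynomial of degree $n$ has a pole of order $n$ at $\infty$. We write
\begin{gather*}
\|g\|:=\max_{|z|\le1}|g(z)|,\qquad \|g\|_\rho:=\max_{|z|\le\rho}|g(z)| .
\end{gather*}
The letters $c$ and $C$ denote positive constants, whose values may change from line to line.

We use the following standard facts, for which we refer to \cite{GMR}. The finite Blaschke products are exactly the elements of $\cR$ that are unimodular on $\T$. If $B$ has degree $n\ge1$, then the equation $B(z)=y$ has all its $n$ solutions in $\D$ when $y\in\D$, and has $n$ distinct solutions on $\T$ when $y\in\T$. With $B$ as in \eqref{blaschke}, we have
\begin{gather}\label{derivative}
|B'(\zeta)|=\sum_{k=1}^n\frac{1-|a_k|^2}{|\zeta-a_k|^2},\qquad \zeta\in\T .
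\end{gather}
Products and compositions of finite Blaschke products are again finite Blaschke products. Hence $\cK$ is closed under multiplication, and $f\circ B\in\cK$ whenever $f\in\cK$.

Suppose that $f\in\cR$, that $\|f\|\le1$, and that $f$ is not a finite Blaschke product. We call $\zeta\in\T$ a \emph{contact point} of $f$ if $|f(\zeta)|=1$. Its \emph{order} is the multiplicity of $t=0$ as a zero of the non-negative real-analytic function $1-|f(\zeta e^{it})|^2$. There are finitely many contact points, and their orders are even.

\begin{Theorem}\label{thm:one}
Let $f\in\cR$ have no zeros in $\Dc$. Suppose that $f(1)=1$ and that
\begin{gather*}
1-|f(z)|^2\ge c\,|1-z|^2,\qquad z\in\T,
\end{gather*}
for some $c>0$. Then $f\in\cK$.
\end{Theorem}

Two special cases will be needed later.

\begin{Corollary}\label{cor:open}
If $g\in\cR$ and $\|g\|\le1/16$, then
\begin{gather*}
\frac{3+z}{4}+(1-z)^2g(z)\in\cK .
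\end{gather*}
\end{Corollary}

\begin{proof}
Call this function $f$. On $\Dc$ we have $|f|\ge\frac12-\frac14$. On $\T$ we have $1-|(3+z)/4|^2=\frac3{16}|1-z|^2$, and therefore
\begin{gather*}
1-|f(z)|\ge\Big(\frac3{32}-\frac1{16}\Big)|1-z|^2 .
\end{gather*}
So Theorem~\ref{thm:one} applies.
\end{proof}

\begin{Corollary}\label{cor:small}
If $g\in\cR$ and $\|g\|\le1/48$, then $g\in\cK$.
\end{Corollary}

\begin{proof}
Let $g_\pm=(2\pm z)g$, so that $\|g_\pm\|\le1/16$. We apply Corollary~\ref{cor:open} to $g_+$ and take the average with $-(3+z)/4\in\cK$. This gives $\frac12(1-z)^2g_+\in\cK$. By the symmetry $z\mapsto-z$, we also have $\frac12(1+z)^2g_-\in\cK$. The average of these two functions is $g$, because
\begin{gather*}
(2+z)(1-z)^2+(2-z)(1+z)^2=4 .\qedhere
\end{gather*}
\end{proof}

\section{Proof of Theorem~\ref{thm:one}}\label{sec:proof-one}

The proof requires three lemmas. For $a\in\D$, let
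\begin{gather*}
b_a(z):=\frac{1-\bar a}{1-a}\cdot\frac{z-a}{1-\bar az}.
\end{gather*}
This function has a simple pole at $1/\bar a$, which is $\infty$ when $a=0$. A direct computation gives
\begin{gather}\label{one-minus-b}
1-b_a(z)=\frac{1-|a|^2}{|1-a|^2}\cdot\frac{(1-\bar a)(1-z)}{1-\bar az}.
\end{gather}
In particular, $b_a(1)=1$ and $b_a'(1)>0$.

Let $\cS$ be the set of finite linear combinations, with non-negative coefficients, of finite Blaschke products $B$ with $B(1)=1$. It is closed under addition and multiplication, and it is contained in the real algebra
\begin{gather*}
\cL:=\{g\in\cR\colon\ g(1)\in\R,\ g'(1)\in\R\}.
\end{gather*}
For $S\in\cS$, the sum of the coefficients is $S(1)$. Thus $\|S\|=S(1)$, and $S\in\cK$ if $S(1)=1$.

The first lemma says that $\cS$ contains an order unit for $\cL$.

\begin{Lemma}\label{lem:unit}
There is $U\in\cS$ with the following property. For every $g\in\cL$ there is $C>0$ such that $CU+g$ and $CU-g$ belong to $\cS$.
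\end{Lemma}

\begin{proof}
Let $b=b_{i/2}$, whose pole is $2i$. The set on which $b$ takes values in $\R\cup\{\infty\}$ is a circle on the Riemann sphere that passes through $1$ and $i/2$. It is tangent to the real axis at $1$, since $b'(1)$ is real. Hence it meets $\R\cup\{\infty\}$ only at $1$. It follows that, for every $p$ with $1<|p|\le\infty$, one of the two functions $z$ and $b$ has a finite non-real value at $p$. Call this function $u_p$. Note that $u_\infty=b$ and $u_{2i}=z$.

Since $u_p(p)$ is not real, there is an integer $M_p\ge1$ such that every complex number is a non-negative linear combination of $1,u_p(p),\dots,u_p(p)^{M_p}$. Suppose that $g\in\cL$ has a pole of order $k$ at $p=1/\bar a$. Then we can lower the order of this pole by subtracting from $g$ a non-negative linear combination of the functions
\begin{gather}\label{cancel}
b_a^k\,u_p^{\,n},\qquad 0\le n\le M_p .
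\end{gather}
These functions belong to $\cS$. Apart from $p$, their only possible pole is the pole of $u_p$, and its order is at most $M_p$.

In this way we first remove all the poles of $g$ other than $\infty$ and $2i$. Put $M=\max(M_\infty,M_{2i})$. We then lower the order at $\infty$ until it is at most $M$, and after that we do the same at $2i$. The last step keeps the order at $\infty$ at most $M$. Thus
\begin{gather}\label{LSV}
\cL=\cS+V_M,
\end{gather}
where $V_M$ is the finite-dimensional real space of those elements of $\cL$ that have poles of order at most $M$ at $\infty$ and $2i$, and no other poles.

Next we show that $V_M\subset\cS-\cS$. If arbitrary real coefficients are allowed, then the exponents $n=0,1$ suffice in \eqref{cancel}. So the same reduction gives $V_M\subset\cS-\cS+V_1$. The space $V_1$ is cut out of the complex span of $1$, $z$, $b$ by two independent real conditions, and so has real dimension $4$. It contains the elements $1$, $z$, $b$, $zb$ of $\cS$. These are linearly independent over $\R$, since otherwise $b$ would be a quotient of real polynomials. Hence $V_1\subset\cS-\cS$, as required.

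Now take a basis of $V_M$, write its elements as $v_j=S_j-S_j'$ with $S_j,S_j'\in\cS$, and put $U=\sum_j(S_j+S_j')$. Then $U\pm v_j\in\cS$ for all $j$. Consequently, for each $v\in V_M$ we have $CU+v\in\cS$ for all large $C$. The lemma follows on applying \eqref{LSV} to $g$ and to $-g$.
\end{proof}

We fix such a $U$, and define
\begin{gather*}
N(g):=\inf\{C>0\colon\ CU+g\in\cS\ \text{and}\ CU-g\in\cS\},\qquad g\in\cL .
\end{gather*}
This is a seminorm on the real vector space $\cL$, and $CU\pm g\in\cS$ for every $C>N(g)$. Like any seminorm, $N$ is bounded by a multiple of $\|\cdot\|$ on each finite-dimensional subspace. Further, the identity
\begin{gather*}
2\big(CC'U^2\pm gh\big)=(CU+g)(C'U\pm h)+(CU-g)(C'U\mp h)
\end{gather*}
shows that
\begin{gather}\label{submult}
N(gh)\le N\big(U^2\big)N(g)N(h).
\end{gather}
The second lemma gives a bound for $N(g)$ that does not depend on the degree of $g$.

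\begin{Lemma}\label{lem:bound}
For every $\rho>1$ there is a constant $C_\rho$ such that
\begin{gather*}
N(g)\le C_\rho\|g\|_\rho
\end{gather*}
for all $g\in\cL$ that have no poles in $|z|\le\rho$.
\end{Lemma}

\begin{proof}
Fix $\sigma$ with $1<\sigma<\rho$. For a Laurent series, put
\begin{gather*}
\Big[\sum_n c_nz^n\Big]:=\sum_n|c_n|\sigma^n .
\end{gather*}
Let $a=1-\varepsilon e^{i\theta}$, where $|\theta|<\pi/2$. As $\varepsilon\to0^+$, the function $b_a$ tends to the constant $-e^{-2i\theta}$, uniformly on compact subsets of the sphere that do not contain $1$. For $\theta=\pm\pi/8$, $\pm3\pi/8$, these constants are the vertices of a square inscribed in $\T$. We can therefore fix four functions $w_1,\dots,w_4$ of the form $b_a$, with poles in $1<|z|<\sigma$, such that
\begin{enumerate}\itemsep=0pt
\item[(i)] the convex hull of the numbers $w_k(\infty)$ contains the disc $|z|\le1/2$, and
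\item[(ii)] the expansions at $\infty$ satisfy $[w_k-w_k(\infty)]\le1/4$.
\end{enumerate}

We first consider a polynomial $q\in\cL$, and remove its terms from the top down. At a given stage, let $P\ne0$ be the polynomial part of the expansion at $\infty$ of the current function, and let $\gamma z^n$ be the leading term of $P$. By (i), we can write
\begin{gather*}
\gamma=\sum_{k=1}^4t_kw_k(\infty),\qquad t_k\ge0,\qquad \sum_{k=1}^4t_k=2|\gamma| .
\end{gather*}
We subtract $z^n\sum_kt_kw_k\in\cS$. This removes the leading term of $P$. By (ii), it decreases $[P]$ by at least $\frac12|\gamma|\sigma^n$. After finitely many steps we reach $P=0$, and then
\begin{gather*}
q=S+v,\qquad S\in\cS,\qquad S(1)\le4[q].
\end{gather*}
The function $v\in\cL$ has at most simple poles at the poles of the $w_k$, and no other poles. So it lies in a finite-dimensional space that does not depend on $q$. Since $\|v\|\le5[q]$, we get $C[q]U+v\in\cS$, and hence $C[q]U+q\in\cS$, with $C$ independent of $q$. The same applies to $-q$. Thus there is $C_0$, depending only on $\sigma$, with
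\begin{gather}\label{poly-bound}
N(q)\le C_0[q]\qquad\text{for all polynomials $q\in\cL$}.
\end{gather}

Now let $g$ be as in the statement. Write
\begin{gather*}
g=g(1)+g'(1)(z-1)+(z-1)^2h,\qquad h=\sum_{k\ge0}h_kz^k,\qquad r_n=\sum_{k\ge n}h_kz^{k-n}.
\end{gather*}
The rational function $h$ has no poles in $|z|\le\rho$, so $h_k=O(\rho^{-k})$ and $\|r_n\|=O(\rho^{-n})$. Let $h=P/Q$, where $P$ and $Q$ have degree at most $m$ and $Q$ has no zeros in $\Dc$. Since $r_{n+1}=(r_n-r_n(0))/z$, each $Qr_n$ is a polynomial of degree at most $m$. The functions $(z-1)^2r_n$ therefore lie in one finite-dimensional subspace of $\cL$, and $N\big((z-1)^2r_n\big)=O(\rho^{-n})$. By \eqref{poly-bound} we have $N(z^n)\le C_0\sigma^n$. So \eqref{submult} gives
\begin{gather*}
N\big(z^n(z-1)^2r_n\big)=O\big((\sigma/\rho)^n\big).
\end{gather*}
The implied constant depends on $g$, but we only need the fact that this tends to $0$. The functions $q_n=g-z^n(z-1)^2r_n$ are polynomials in $\cL$, and $[q_n]\to[g]$, where $g$ is expanded at $0$. Applying \eqref{poly-bound} to $q_n$, letting $n\to\infty$, and using Cauchy's estimates, we obtain
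\begin{gather*}
N(g)\le C_0[g]\le\frac{C_0}{1-\sigma/\rho}\,\|g\|_\rho .\qedhere
\end{gather*}
\end{proof}

The third lemma is a variant of the Herglotz representation, in which the measure is carried by a circle inside the disc.

\begin{Lemma}\label{lem:herglotz}
Let $H$ be holomorphic in a neighbourhood of $\Dc$. Suppose that $H(1)=0$ and $\re H(z)\ge c|1-z|^2$ on $\T$. Then there are $r\in(0,1)$ and a positive continuous function $\mu$ such that
\begin{gather*}
H(z)=\int_0^{2\pi}\big(1-b_{re^{i\theta}}(z)\big)\mu(\theta)\,d\theta,\qquad |z|<1/r .
\end{gather*}
\end{Lemma}

\begin{proof}
Since $\re H(e^{it})$ has a minimum at $t=0$, the number $\tau=-H'(1)$ is real. The function
\begin{gather*}
M(z)=\frac{\tau}{1-z}-\frac{zH(z)}{(1-z)^2}
\end{gather*}
has a removable singularity at $1$, and $M(0)=\tau$. Put $m=2\re M-\tau$. On $\T\setminus\{1\}$ we have
\begin{gather*}
m(z)=\frac{2\re H(z)}{|1-z|^2}\ge2c .
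\end{gather*}
Choose $r<1$ so close to $1$ that $M$ is holomorphic in a neighbourhood of $|z|\le1/r$, and $m>0$ on $|z|=1/r$. Write $a=re^{i\theta}$. Comparing Taylor coefficients, we find that
\begin{gather*}
M(z)=\frac1{2\pi}\int_0^{2\pi}\frac{m(1/\bar a)}{1-\bar az}\,d\theta,\qquad |z|<1/r .
\end{gather*}
We insert this into $zH(z)=(1-z)\big(M(0)-(1-z)M(z)\big)$, and obtain
\begin{gather*}
H(z)=\frac1{2\pi}\int_0^{2\pi}\frac{(1-\bar a)(1-z)}{1-\bar az}\,m(1/\bar a)\,d\theta .
\end{gather*}
The lemma now follows from \eqref{one-minus-b}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $H=-\log f$, with $H(1)=0$. On $\T$ we have
\begin{gather*}
\re H\ge\frac12\big(1-|f|^2\big)\ge\frac c2\,|1-z|^2 .
\end{gather*}
In particular, $H'(1)$ is real and $f\in\cL$. Put $G=U(1)-U$. As $G(1)=0$ and $G'(1)$ is real, we have $|\re G|\le C|1-z|^2$ on $\T$. So we can fix $\varepsilon>0$ such that Lemma~\ref{lem:herglotz} applies to $H-\varepsilon G$. Let $r$ be the radius it provides. Fix $\rho\in(1,1/r)$ such that $f$ has no zeros or poles, and $U$ has no poles, in $|z|\le\rho$. A sufficiently fine Riemann sum for the integral gives a function
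\begin{gather*}
R=\sum_jc_j(1-b_{a_j}),\qquad c_j>0,\quad |a_j|=r,
\end{gather*}
with $C_\rho\|H-\varepsilon G-R\|_\rho<\varepsilon/2$. Put $A=\varepsilon U(1)+\sum_jc_j$.

We claim that, for $K\in\cL$ without poles in $|z|\le\rho$,
\begin{gather}\label{claim}
C_\rho\|K-H\|_\rho<\varepsilon/2\qquad\text{implies}\qquad A-K\in\cS .
\end{gather}
Indeed, $g=K-\varepsilon G-R$ belongs to $\cL$, and $N(g)<\varepsilon$ by Lemma~\ref{lem:bound}. Hence
\begin{gather*}
A-K=\sum_jc_jb_{a_j}+(\varepsilon U-g)\in\cS .
\end{gather*}

For each positive integer $n$, choose a polynomial $P_n$ that has the same value and derivative at $1$ as $e^{-H/n}$, and satisfies $\|P_n-e^{-H/n}\|_\rho\le n^{-3}$. For large $n$, it has no zeros in $|z|\le\rho$. Put $Q_n=f/P_n^{\,n-1}$. Then $P_n,Q_n\in\cL$, and
\begin{gather*}
P_n=e^{-H/n}\big(1+O\big(n^{-3}\big)\big),\qquad Q_n=e^{-H/n}\big(1+O\big(n^{-2}\big)\big),
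\end{gather*}
uniformly in $|z|\le\rho$. So $n(1-P_n)$ and $n(1-Q_n)$ both converge to $H$ uniformly on this disc. Take $n\ge A$ so large that \eqref{claim} applies to both of them. Since
\begin{gather*}
nP_n=(n-A)+\big(A-n(1-P_n)\big),
\end{gather*}
we get $P_n\in\cS$, and likewise $Q_n\in\cS$. Therefore $f=P_n^{\,n-1}Q_n\in\cS$. As $f(1)=1$, this shows that $f\in\cK$.
\end{proof}

\section{A decomposition theorem for several contact points}\label{sec:several}

We now extend Theorem~\ref{thm:one} by allowing zeros, any number of contact points, and arbitrary unimodular values at those points.

\begin{Theorem}\label{thm:main}
Let $f\in\cR$ satisfy $\|f\|\le1$, and suppose that $f$ is not a finite Blaschke product. If every contact point of $f$ has order $2$, then $f\in\cK$. In particular, every $f\in\cR$ with $\|f\|<1$ belongs to $\cK$.
\end{Theorem}

The plan is as follows. We divide $f$ by an element of $\cK$, so as to raise the order of its contact points. The quotient can then be approximated from $\cK$ with an error that vanishes to high order at these points. Finally, this error is absorbed into a further factor.

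We start with the approximation. The family $B_\eta$ below, and the fact that its mean is $f$, are classical; see \cite{BGM}. What we need is a weighted estimate for finite averages.

\begin{Lemma}\label{lem:approx}
Let $f\in\cR$ satisfy $\|f\|\le1$, and let $\varepsilon>0$. Then there is $F\in\cK$ such that
\begin{gather*}
|F-f|\le\varepsilon\sqrt{1-|f|^2}\qquad\text{on $\T$}.
\end{gather*}
\end{Lemma}

\begin{proof}
We may assume that $f$ is not a finite Blaschke product. Write $f=p/q$, where $p$ and $q$ are polynomials of degree at most $n$, and $q$ has no zeros in $\Dc$. Put $p^*(z)=z^n\overline{p(1/\bar z)}$, and define $q^*$ in the same way. For $\eta\in\T$, let
\begin{gather}\label{Beta}
B_\eta=\frac{p+\eta q^*}{q+\eta p^*}=f+\frac{\eta W}{1+\eta v},\qquad\text{where}\quad v=\frac{p^*}{q},\quad W=\frac{qq^*-pp^*}{q^2}.
\end{gather}
On $\T$ we have $|p+\eta q^*|=|q+\eta p^*|$, $|v|=|f|$ and $|W|=1-|f|^2$. Hence $|v|<1$ on $\Dc$, except at the contact points $\zeta$ of $f$. So $B_\eta$ is a finite Blaschke product whenever $\eta$ is not one of the finitely many numbers $-\overline{v(\zeta)}$.

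Let $d\eta$ denote normalized arc length. At a point of $\T$ that is not a contact point, we expand \eqref{Beta} in powers of $\eta$, and find that
\begin{gather*}
\int_\T(B_\eta-f)\,d\eta=0,\qquad \int_\T|B_\eta-f|^2\,d\eta=\frac{|W|^2}{1-|v|^2}=1-|f|^2 .
\end{gather*}
Let $I\subset\T$ be a finite union of closed arcs, of measure $1-\theta$, that avoids the exceptional values of $\eta$. We take $\theta$ so small that $\sqrt\theta/(1-\theta)\le\varepsilon/2$. By the Cauchy--Schwarz inequality,
\begin{gather*}
\bigg|\frac1{1-\theta}\int_IB_\eta\,d\eta-f\bigg|=\frac1{1-\theta}\bigg|\int_{\T\setminus I}(B_\eta-f)\,d\eta\bigg|\le\frac\varepsilon2\sqrt{1-|f|^2}.
\end{gather*}
The function $\eta/(1+\eta v(z))$ is uniformly continuous on $I\times\T$. So by \eqref{Beta}, a sufficiently fine Riemann sum $F\in\cK$ for $(1-\theta)^{-1}\int_IB_\eta\,d\eta$ differs from this integral by at most $\frac\varepsilon2|W|$ on $\T$. This proves the estimate away from the contact points, and it extends to them by continuity.
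\end{proof}

For the next two lemmas, we fix a set $E=\{\zeta_1,\dots,\zeta_d\}$ of $d\ge1$ distinct points of $\T$, and put
\begin{gather*}
\omega(z):=\prod_{k=1}^d(z-\zeta_k).
\end{gather*}
Given positive \emph{weights} $\lambda_1,\dots,\lambda_d$, we define a function $Z$ by
\begin{gather}\label{Z}
\frac{1+Z(z)}{1-Z(z)}=\sum_{k=1}^d\lambda_k\frac{\zeta_k+z}{\zeta_k-z}.
\end{gather}
The right-hand side has degree $d$, has positive real part in $\D$, and is purely imaginary on $\T\setminus E$. So $Z$ is a finite Blaschke product of degree $d$. The function $1-Z$ has simple zeros at the points of $E$ and no other zeros, so that $(1-Z)/\omega$ is invertible in $\cR$. Near $\zeta_k$ we have
\begin{gather}\label{Z-local}
Z\big(\zeta_ke^{it}\big)=e^{is(t)},\qquad s(t)=t/\lambda_k+O\big(t^2\big),
\end{gather}
where $s$ is real-valued and real-analytic.

The following lemma is an analogue of Corollary~\ref{cor:open} for the set $E$.

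\begin{Lemma}\label{lem:open}
There are $\delta>0$ and $G\in\cK$, with $G=1$ on $E$, such that $G+\omega^4g\in\cK$ for all $g\in\cR$ with $\|g\|\le\delta$.
\end{Lemma}

\begin{proof}
Let $Z$ be given by \eqref{Z} with all weights equal to $1$. In this proof, the constants $C$ depend only on $E$.

We first show that every $h\in\cR$ has an expansion
\begin{gather}\label{module}
h(z)=\sum_{k=0}^{d-1}z^kh_k(Z(z)),\qquad h_k\in\cR,\qquad \|h_k\|\le C\|h\| .
\end{gather}
The field $\C(z)$ has degree $d$ over $\C(Z)$, so there is such an expansion with rational functions $h_k$. If $y$ has $d$ distinct preimages under $Z$, and is not a pole of any $h_k$, then the numbers $h_k(y)$ are obtained from the values of $h$ at these preimages by solving a Vandermonde system. For $y\in\T$, the preimages are distinct points of $\T$. By compactness, the Vandermonde determinant is bounded away from $0$. Hence the $h_k$ have no poles on $\T$, and $|h_k|\le C\|h\|$ there.

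It remains to exclude poles in $\D$. Write $Z=P/Q$ in lowest terms, and define polynomials $L_k$ by
\begin{gather*}
\frac{P(\xi)-P(z)-y\big(Q(\xi)-Q(z)\big)}{\xi-z}=\sum_{k=0}^{d-1}z^kL_k(\xi,y).
\end{gather*}
For $y=Z(z)$, the numerator on the left is $P(\xi)-yQ(\xi)$. So Cauchy's formula gives $h(z)=\sum_kz^k\tilde h_k(Z(z))$ for $z\in\D$, where
\begin{gather*}
\tilde h_k(y)=\frac1{2\pi i}\oint_\T\frac{L_k(\xi,y)h(\xi)}{P(\xi)-yQ(\xi)}\,d\xi
\end{gather*}
is holomorphic in $\D$. The Vandermonde system shows that $h_k(y)=\tilde h_k(y)$ for all but finitely many $y\in\D$. This proves \eqref{module}.

Next, for $1\le j\le d$, let $Y_j$ be given by \eqref{Z} with $\lambda_j=3/2$ and all other weights equal to $1$. Put $Y_0=1$, and
\begin{gather*}
D_j(y,z)=(5-y)\zeta_j-(3+y)z .
\end{gather*}
From \eqref{Z} we find that $1-Y_j=4(1-Z)(\zeta_j-z)/D_j(Z,z)$. Since $(3+y)(\zeta_j-z)=D_j(y,z)-2(1-y)\zeta_j$, this can be rewritten as
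\begin{gather}\label{Yj}
\frac{8\zeta_j(1-Z)^2}{D_j(Z,z)}=(3+Z)Y_j+(1-5Z)Y_0 .
\end{gather}
Lagrange interpolation in $z$, at the zeros of the $D_j$, gives
\begin{gather}\label{lagrange}
\frac{z^k}{\prod_{j=1}^dD_j(y,z)}=\sum_{j=1}^d\frac{\zeta_j^k\,(5-y)^{k-d+1}}{(3+y)^k\prod_{l\ne j}(\zeta_l-\zeta_j)}\cdot\frac1{D_j(y,z)},\qquad 0\le k\le d-1 .
\end{gather}
The coefficients on the right belong to $\cR$ as functions of $y$.

Given $g\in\cR$, we apply \eqref{module} to $h=g\prod_jD_j(Z,z)$, and then use \eqref{lagrange} and \eqref{Yj}. The outcome is
\begin{gather*}
(1-Z)^2g=\sum_{j=0}^dY_j\,g_j(Z),\qquad g_j\in\cR,\qquad \|g_j\|\le C\|g\| .
\end{gather*}
Let $G=\frac{3+Z}{4(d+1)}\sum_{j=0}^dY_j$. Then $G\in\cK$, we have $G=1$ on $E$, and
\begin{gather*}
G+(1-Z)^4g=\frac1{d+1}\sum_{j=0}^dY_j\bigg(\frac{3+Z}{4}+(d+1)(1-Z)^2g_j(Z)\bigg).
\end{gather*}
By Corollary~\ref{cor:open}, the right-hand side belongs to $\cK$ as soon as $(d+1)C\|g\|\le1/16$. Since $(1-Z)/\omega$ is invertible in $\cR$, the lemma follows.
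\end{proof}

A function $f\in\cR$ has norm $1$ and contact set $E$, with all contact points of order $2$, exactly when
\begin{gather}\label{star}
|f|=1\quad\text{on $E$},\qquad\text{and}\qquad 1-|f|^2\ge c|\omega|^2\quad\text{on $\T$, for some $c>0$}.
\end{gather}
The last lemma raises these orders from $2$ to $8$.

\begin{Lemma}\label{lem:flatten}
Let $f\in\cR$ satisfy \eqref{star} and have no zeros in $\Dc$. Then there is $h\in\cK$, with no zeros in $\Dc$, such that
\begin{gather*}
0\le1-|f/h|^2\le C|\omega|^8\qquad\text{on $\T$}.
\end{gather*}
\end{Lemma}

\begin{proof}
The function $u=-\log|f|^2$ is real-analytic on $\T$ and positive off $E$. We have $u(\zeta_ke^{it})=\kappa_kt^2+O(t^3)$ with $\kappa_k>0$. Let $0<\varepsilon<1$, and let $Z_j$ be given by \eqref{Z} with $\lambda_j=1$ and all other weights equal to $1/\varepsilon$. By \eqref{Z-local},
\begin{gather*}
Z_j\big(\zeta_ke^{it}\big)=e^{is_{kj}(t)},\qquad s_{kj}(t)=\tau_{kj}t+O\big(t^2\big),
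\end{gather*}
where $\tau_{kk}=1$, and $\tau_{kj}=\varepsilon$ for $j\ne k$. For $n\ge1$ we have
\begin{gather}\label{tau-det}
\det_{1\le k,j\le d}\big(\tau_{kj}^{\,n}\big)=\big(1-\varepsilon^n\big)^{d-1}\big(1+(d-1)\varepsilon^n\big)\ne0 .
\end{gather}
We look for real polynomials $P_j(s)=\sum_{n=2}^8p_{jn}s^n$ such that
\begin{gather}\label{jets}
u\big(\zeta_ke^{it}\big)-\sum_{j=1}^dP_j(s_{kj}(t))=t^8+O\big(t^9\big),\qquad 1\le k\le d .
\end{gather}
The coefficient of $t^n$ in the sum is $\sum_j\tau_{kj}^{\,n}p_{jn}$, plus terms involving the $p_{jm}$ with $m<n$. By \eqref{tau-det}, we can solve for the $p_{jn}$ successively for $n=2,\dots,8$. As $\varepsilon\to0$, we have $p_{j2}\to\kappa_j$. We fix $\varepsilon$ so that all the $p_{j2}$ are positive.

For $y=e^{is}$, let $x=i(1-y)/(1+y)=\tan(s/2)$. Let $Q_j(x)$ be the Taylor polynomial of degree $8$ of $\exp P_j(2\arctan x)-1$, plus a term $Cx^{10}$. Since $p_{j2}>0$, we can take $C>0$ so large that $Q_j(x)/x^2$ is positive on $\R$. For $T\ge1$, put
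\begin{gather*}
r_{j,T}(y)=\frac{Q_j(x)}{1+Tx^{10}} .
\end{gather*}
This is a rational function of $y$. It is finite and positive on $\T\setminus\{1\}$, including at $y=-1$, and it has a double zero at $y=1$. Moreover,
\begin{gather*}
\log\big(1+r_{j,T}\big(e^{is}\big)\big)=P_j(s)+O\big(s^9\big).
\end{gather*}
As $T\to\infty$, it decreases to $0$ on $\T$, and the convergence is uniform by Dini's theorem.

Now consider the function
\begin{gather*}
v_T=u-\sum_{j=1}^d\log\big(1+r_{j,T}(Z_j)\big)
\end{gather*}
on $\T$. By \eqref{jets}, we have $v_T(\zeta_ke^{it})=t^8+O(t^9)$ for each $T$. So there is a fixed open neighbourhood of $E$ on which $v_T\ge v_1\ge0$ for all $T\ge1$. Outside this neighbourhood $u$ has a positive lower bound, and $v_T\to u$ uniformly. We can therefore fix $T$ so that
\begin{gather*}
0\le v_T\le C|\omega|^8\qquad\text{on $\T$}.
\end{gather*}

The Fej\'er--Riesz theorem states that a strictly positive trigonometric polynomial is the squared modulus, on $\T$, of a polynomial with no zeros in $\Dc$. Multiplying numerator and denominator by $\cos^{10}(s/2)$, we see that $1+r_{j,T}$ is a quotient of two strictly positive trigonometric polynomials. So there is $h_j\in\cR$, with no zeros in $\Dc$, such that $h_j(1)=1$ and $|h_j|^{-2}=1+r_{j,T}$ on $\T$. Then
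\begin{gather*}
1-|h_j(y)|^2=\frac{r_{j,T}(y)}{1+r_{j,T}(y)}\ge c|1-y|^2,\qquad y\in\T,
\end{gather*}
and $h_j\in\cK$ by Theorem~\ref{thm:one}. The function $h=\prod_jh_j(Z_j)$ belongs to $\cK$, has no zeros in $\Dc$, and satisfies $|f/h|^2=e^{-v_T}$ on $\T$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $f$ has no contact points. Choose $\varepsilon\in(0,1)$ with $\|f\|\le1-\varepsilon$. By Lemma~\ref{lem:approx}, applied to $f/(1-\varepsilon)$, we can write $f=(1-\varepsilon)F+\varepsilon g$ with $F\in\cK$, $g\in\cR$ and $\|g\|\le1/48$. Corollary~\ref{cor:small} then shows that $f\in\cK$.

Now let the set $E$ of contact points be non-empty, so that $f$ satisfies \eqref{star}. We reduce to the case where $f$ has no zeros. Since $1-|f|\ge\frac c2|\omega|^2$ on $\T$, the two functions $f\pm\beta\omega^2$ satisfy \eqref{star} for all small $\beta\in\C$. The images of $\T\setminus E$ under $\pm f/\omega^2$ have area zero. If $\beta$ avoids them, then neither function vanishes on $\T$. As $f$ is the average of the two, we may assume that $f$ has no zeros on $\T$. After dividing by a finite Blaschke product, we may assume that it has none in $\Dc$.

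Let $G$ and $\delta$ be as in Lemma~\ref{lem:open}. For $0<\varepsilon<1/2$, the function $G_\varepsilon=1-\varepsilon+\varepsilon G$ has no zeros in $\Dc$. By convexity,
\begin{gather}\label{Geps}
G_\varepsilon+\omega^4g\in\cK\qquad\text{for all $g\in\cR$ with $\|g\|\le\varepsilon\delta$}.
\end{gather}
On $\T$, the function $\re(1-G)$ is smooth and non-negative, and it vanishes on $E$. Therefore
\begin{gather*}
0\le1-|G_\varepsilon|^2\le2\re(1-G_\varepsilon)\le C\varepsilon|\omega|^2\qquad\text{on $\T$}.
\end{gather*}
So we can fix $\varepsilon$ such that $f/G_\varepsilon$ still satisfies \eqref{star}. Applying Lemma~\ref{lem:flatten} to this function, we obtain a factorization
\begin{gather*}
f=G_\varepsilon\,h\,f_1,
\end{gather*}
where $h\in\cK$, the function $f_1\in\cR$ has no zeros in $\Dc$, and $0\le1-|f_1|^2\le C|\omega|^8$ on $\T$.

By Lemma~\ref{lem:approx}, there are $F_n\in\cK$ with $|f_1-F_n|\le|\omega|^4/n$ on $\T$. The rational function $(f_1-F_n)/\omega^4$ has no poles in $\D$ and is bounded by $1/n$ on $\T$, so it belongs to $\cR$. Also, $F_n\to f_1$ uniformly on $\Dc$, so that $1/F_n$ belongs to $\cR$ and is uniformly bounded for large $n$. Hence
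\begin{gather*}
g_n=\frac{G_\varepsilon}{F_n}\cdot\frac{f_1-F_n}{\omega^4}
\end{gather*}
belongs to $\cR$ for large $n$, and $\|g_n\|\to0$. Finally,
\begin{gather*}
f=h\cdot F_n\cdot\big(G_\varepsilon+\omega^4g_n\big).
\end{gather*}
By \eqref{Geps}, all three factors belong to $\cK$ when $n$ is large. Thus $f\in\cK$.
\end{proof}

\section{How far the hypothesis of Theorem~\ref{thm:main} is necessary}\label{sec:sharp}

At a contact point of order $2$, the Blaschke products in a representation of $f$ share their value with $f$. At a contact point of higher order they must share their derivative as well, and this restricts the poles of $f$.

\begin{Theorem}\label{thm:obstruction}
Let $f\in\cK$ have a contact point $\zeta$ of order at least $4$. If $f$ has a pole of order $m$ at $1/\bar a$, where $a\in\D$, then
\begin{gather*}
m\,\frac{1-|a|^2}{|\zeta-a|^2}\le|f'(\zeta)| .
\end{gather*}
\end{Theorem}

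\begin{proof}
Write $f=\sum_j\lambda_jB_j$, with $\lambda_j>0$ and $\sum_j\lambda_j=1$. On $\T$ we have
\begin{gather}\label{variance}
1-|f|^2=\sum_j\lambda_j|B_j-f|^2 .
\end{gather}
Hence $B_j-f=O\big(|z-\zeta|^2\big)$ on $\T$, and so $B_j'(\zeta)=f'(\zeta)$ for every $j$. At least one $B_j$ has a pole of order at least $m$ at $1/\bar a$, and thus a zero of order at least $m$ at $a$. Now apply \eqref{derivative} to this $B_j$.
\end{proof}

Together with Theorem~\ref{thm:main}, this determines the polynomials in $\cK$.

\begin{Corollary}\label{cor:poly}
Let $p$ be a polynomial with $\|p\|\le1$, not of the form $\gamma z^n$ with $|\gamma|=1$. Then $p$ is a convex combination of finite Blaschke products if and only if $1-|p|^2$ has no zero of multiplicity greater than $2$ on $\T$.
\end{Corollary}

\begin{proof}
The condition is sufficient by Theorem~\ref{thm:main}. Conversely, suppose that $p\in\cK$ has a contact point $\zeta$ of order at least $4$. Then $p$ is not a monomial. Let $n\ge1$ be its degree. Theorem~\ref{thm:obstruction}, with $a=0$, gives $|p'(\zeta)|\ge n$.

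Both $p$ and $p^*(z)=z^n\overline{p(1/\bar z)}$ are non-constant self-maps of $\D$ that have modulus $1$ at $\zeta$. By Julia's lemma, $\zeta g'(\zeta)/g(\zeta)$ is a positive real number for any such map $g$ that is holomorphic at $\zeta$. This number is the derivative of $\arg g$ along the circle. Since $p^*=z^n\bar p$ on $\T$, the numbers belonging to $p$ and $p^*$ add up to $n$. Hence $|p'(\zeta)|<n$, which is a contradiction.
\end{proof}

\begin{rem}
Composition on the right with an automorphism of $\D$ preserves $\cK$ and the orders of contact points, and it can move any given pole to $\infty$. So the same criterion holds for every $f\in\cR$ with $\|f\|\le1$ that has a single pole, of any order, and is not a finite Blaschke product.
\end{rem}

For arbitrary rational functions, the hypothesis of Theorem~\ref{thm:main} is exactly what is needed for a conformally invariant conclusion.

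\begin{Corollary}\label{cor:mobius}
Let $f\in\cR$ satisfy $\|f\|\le1$, and suppose that $f$ is not a finite Blaschke product. Then $\varphi\circ f\in\cK$ for every automorphism $\varphi$ of $\D$ if and only if every contact point of $f$ has order $2$.
\end{Corollary}

\begin{proof}
The ratio $(1-|\varphi(w)|^2)/(1-|w|^2)=|\varphi'(w)|$ is bounded above and away from zero in $\D$. So $f$ and $\varphi\circ f$ have the same contact points, with the same orders. One implication is therefore Theorem~\ref{thm:main}.

For the other, suppose that $\varphi\circ f\in\cK$ for all $\varphi$, and that $\zeta$ is a contact point of order at least $4$. Then $f$ is not constant. The domain $\Omega=\{1<|z|\le\infty\}$ contains a pole of $f$. It also contains points where $|f|<1$, near any point of $\T$ that is not a contact point. The connected open set $f(\Omega)$ therefore contains an arc of $\T$. So there is $a\in\D$ such that $w=f(1/\bar a)$ lies on $\T$ and is different from $f(\zeta)$. By the open mapping theorem, there are $a_n\to a$ such that $w_n=f(1/\overline{a_n})$ satisfies $1<|w_n|<\infty$ and $w_n\to w$.

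The automorphism $\varphi_n(y)=(1-\overline{w_n}y)/(y-w_n)$ has its pole at $w_n$, so $\varphi_n\circ f$ has a pole at $1/\overline{a_n}$. Theorem~\ref{thm:obstruction} gives
\begin{gather*}
\frac{1-|a_n|^2}{|\zeta-a_n|^2}\le\frac{|w_n|^2-1}{|f(\zeta)-w_n|^2}\,|f'(\zeta)| .
\end{gather*}
As $n\to\infty$, the left-hand side has a positive limit and the right-hand side tends to $0$. This is a contradiction.
\end{proof}

\begin{rems}
(1) Elements of $\cK$ with two distinct poles can have contact points of higher order. If $a\in\D$ is not real, then $b_a$ and $b_{\bar a}$ have the same value and derivative at $1$. By \eqref{variance}, their average has a contact point of order at least $4$ there. So Corollary~\ref{cor:poly} does not extend as it stands to all rational functions. We do not claim that the inequalities of Theorem~\ref{thm:obstruction} are sufficient in this case.

(2) In Theorem~\ref{thm:main}, the number of Blaschke products and their degrees cannot both be bounded in terms of the degree of $f$. Indeed, the finite Blaschke products of degree at most $n$ form a compact set for locally uniform convergence in $\D$. If such bounds held for the quadratic polynomials $p_t$ of \eqref{pt} with $t<1$, then letting $t\to1$ would give $p_1\in\cK$, contrary to Corollary~\ref{cor:poly}.
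\end{rems}

\end{document}
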